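\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{{\rm e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Lsat}{\Lambda_{\rm sat}}
\newcommand{\Lstab}{\Lambda_{\rm stab}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Worst-Case Gap Between the Stability and Throughput Regions of Slotted ALOHA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study $N$ buffered users that share a multipacket reception (MPR) channel by slotted ALOHA. The set of arrival rates that can be stabilized is unknown in general. It is commonly replaced by the explicit throughput region of the saturated system, and the two regions have been conjectured to agree. We determine the worst-case error of this replacement. For every channel on which additional transmitters never help, and for arbitrary independent and identically distributed arrivals at each user, we prove that the stability region is contained in the throughput region dilated by the factor $(1+o(1))N/(\ln N\,\ln\ln N)$. We then give a channel with Bernoulli arrivals that attains this factor, including the leading constant. For pairwise interference channels, which include directed interference graphs and interference-limited Rayleigh fading, we show that the worst-case factor lies between $\frac16\ln N$ and $\e(\ln N+3)$ for large $N$. Hence, in neither class does saturation analysis approximate the stability region within a constant factor, and in both classes our outer bounds have the optimal order.
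\end{abstract}

\section{Introduction}
Random access allows many terminals to share a wireless medium without a scheduler. In slotted ALOHA, each terminal keeps its packets in a buffer and, whenever the buffer is not empty, transmits with a fixed probability. The basic design question is which arrival rates can be supported with stable buffers. This question is hard because a terminal interferes only while it is backlogged, so that the service rate of each queue depends on all the others. The difficulty disappears if every terminal is assumed to be permanently backlogged. The rates achievable in this saturated system form the \emph{throughput region}, which is an explicit inner bound on the closure of the \emph{stability region}. We first recall what is known about the relation between the two regions.

\subsection{Literature Review}
The stability problem for finitely many buffered users goes back to \cite{TM79}. For two users on the collision channel, the two regions have the same closure \cite{TM79,RE88}, which is also the capacity region of the collision channel without feedback \cite{MM85}. This led to the conjecture that the regions agree for any number of users. In \cite{An91}, equality is proved for a particular arrival process that is correlated across users. For fixed transmission probabilities, an implicit characterization of stability is given in \cite{Sz94}, computable bounds are derived in \cite{LE99}, and an approximation that becomes exact for many small users is obtained in \cite{BMP12}.

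Channels on which several packets can be received in one slot were introduced in \cite{GVS88}, and the two-user stability region for such MPR channels is found in \cite{NMT05}. In \cite{LE06}, Luo and Ephremides study any number of users on \emph{standard} MPR channels. They show that the throughput region is the limit of inner and outer bounds on the information capacity region, and they derive its equality with the closure of the stability region from a conjectured ``sensitivity monotonicity'' property. In \cite{SE07a}, equality is proved for two broadcasting sources and supported numerically for more. In \cite{SE07b}, it is shown that the Shannon capacity region can be strictly larger than the stability region for multicast with retransmissions, although the stability and throughput regions still agree in that example. The throughput region of networks with general, possibly asymmetric, pairwise interference is studied in \cite{GS12}.

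\subsection{Motivation and Contribution}
The works above leave open how well the throughput region describes the stability region on a general channel with many users. In this paper, we answer this question in the worst case. That is, we find the smallest factor by which the throughput region has to be dilated to contain the stability region. A one-line argument gives the factor $\e N$, cf.\ Remark~\ref{rem:trivial}, whereas the conjectured equality would give the factor $1$. We are not aware of a published bound of smaller order than $N$ for general channels, nor of a lower bound that grows with $N$.

Our contributions are the following.
\begin{itemize}
\item We prove that the factor $(1+o(1))N/(\ln N\ln\ln N)$ suffices for every monotone MPR channel. The bound is uniform over the channel, the transmission probabilities, and the arrival distributions. It allows arbitrary dependence between the receptions in a slot.
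\item We prove that this factor is asymptotically exact. It is attained on a standard MPR channel with independent Bernoulli arrivals.
\item For pairwise interference channels, we prove that the worst-case factor is $\Theta(\ln N)$. The lower bound holds already on deterministic directed interference graphs.
\end{itemize}
In particular, the equality proposed in \cite{LE06} does not hold on standard MPR channels even up to a factor $N^{1-\epsilon}$. Our results concern the worst channel for large $N$. They do not decide whether equality holds on the classical collision channel.

Section~\ref{s:model} describes the model. General MPR channels are treated in Section~\ref{s:general} and pairwise interference channels in Section~\ref{s:pair}. Section~\ref{s:conc} contains conclusions, and the proofs are collected in the appendices.

\emph{Notation:} We write $[N]=\{1,\dots,N\}$ and $[u]^+=\max(u,0)$. The symbol $\ind_E$ is the indicator of an event or set $E$, and $\E[Y;E]=\E[Y\ind_E]$. For $x\in[0,1]^N$, $X_x$ is the random subset of $[N]$ that contains each $j$ independently with probability $x_j$. A family of sets is \emph{down-closed} if it contains all subsets of its members. Asymptotic notation refers to $N\to\infty$. We often use the following standard bound: if $W$ is a sum of independent indicators with mean at most $\mu$, then $\pr(W\ge b)\le(\e\mu/b)^b$ for $b>0$.

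\section{System Model}\label{s:model}
\subsection{Channel Model}
If the users in $S\subseteq[N]$ transmit in a slot, then the packets of a random subset of $S$ are received. The law of this subset depends only on $S$, and the channel is memoryless. Let $q_i(S)$ be the probability that the packet of user $i$ is received when the set of transmitters is $S\cup\{i\}$. The channel is \emph{monotone} if
\begin{equation}
q_i(S')\le q_i(S)\qquad\text{for all } i \text{ and all } S\subseteq S'.
\end{equation}
All channels in this paper are monotone. A channel is \emph{standard} \cite{LE06} if additional transmitters never increase the probability that all packets of a given group are received. Standard channels are therefore monotone.

A \emph{pairwise interference channel} is a channel with
\begin{equation}\label{eq:pair}
q_i(S)=\prod_{j\in S\setminus\{i\}}(1-\phi_{ji}),\qquad \phi_{ji}\in[0,1],
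\end{equation}
as in \cite{GS12}. The case $\phi_{ji}\in\{0,1\}$ is a directed interference graph. Independent Rayleigh fading with a threshold on the signal-to-interference ratio also leads to \eqref{eq:pair}.

\subsection{Queueing Model}
In slot $t$, user $i$ receives $A_i(t)\in\{0,1,2,\dots\}$ new packets. These variables are independent over $i$ and $t$ and identically distributed over $t$, with finite mean $\lambda_i$. User $i$ also draws an independent Bernoulli variable $U_i(t)$ with mean $p_i\in[0,1]$. If $Q_i(t)$ denotes its queue length, then the set of transmitters is
\[
T(t)=\{i:\ Q_i(t)>0,\ U_i(t)=1\}.
\]
With $R(t)\subseteq T(t)$ denoting the set of users whose packets are received,
\begin{equation}\label{eq:queue}
Q_i(t+1)=Q_i(t)-\ind_{i\in R(t)}+A_i(t).
\end{equation}
The system is \emph{stable} if the Markov chain $Q(t)$ converges in distribution to a proper law from every initial state. Our outer bounds use only the resulting existence of a stationary distribution.

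\subsection{Stability and Throughput Regions}
The stability region $\Lstab$ is the set of all $\lambda$ for which the system is stable for some $p$ and some arrival distributions with means $\lambda$. Let $\bar q_i(x)=\E[q_i(X_x)]$. The throughput region is
\begin{equation}
\Lsat=\bigl\{\lambda\ge0:\ \text{there is } x\in[0,1]^N \text{ with } \lambda_i\le x_i\,\bar q_i(x)\text{ for all } i\bigr\}.
\end{equation}
The \emph{gap} of a channel is $\inf\{\kappa\ge1:\Lstab\subseteq\kappa\Lsat\}$. We write $\kappa_N$ for the supremum of the gap over monotone channels with $N$ users, and $\kappa_N^{\rm pair}$ for the supremum over pairwise interference channels.

\begin{remark}\label{rem:trivial}
Stability requires $\lambda_i\le q_i(\emptyset)$, and the choice $x_j=1/N$ for all $j$ gives $\bar q_i(x)\ge q_i(\emptyset)/\e$. Hence, $\kappa_N\le\e N$.
\end{remark}

\subsection{The Stationary System}\label{ss:stationary}
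We realize $R(t)$ as a function of $T(t)$ and an independent uniform variable $V(t)$. A stable system has a stationary version indexed by $t\in\mathbb Z$. In this version, the inputs $A(t),U(t),V(t)$ are all independent, and the inputs from slot $t$ onwards are independent of the earlier inputs together with $(Q(u))_{u\le t}$.

Since $Q_i(t)/t\to0$ in probability, summing \eqref{eq:queue} gives $\pr(i\in R(0))=\lambda_i$. Moreover, $q_i(T(0))$ depends only on $T(0)\setminus\{i\}$ and is thus independent of $U_i(0)$. Therefore,
\begin{equation}\label{eq:flow}
\lambda_i=\E\bigl[\ind_{i\in T(0)}\,q_i(T(0))\bigr]\le p_i\,s_i,\qquad\text{where } s_i=\E[q_i(T(0))].
\end{equation}

\section{General MPR Channels}\label{s:general}
Throughout this section and its proofs, $\ell=\ln N$.

\subsection{Outer Bound on the Stability Region}
The main step is a bound on the probability that the set of transmitters is unusually small. It applies to users whose recent service opportunities have not greatly exceeded their arrival rates.

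\begin{proposition}\label{prop:flush}
There is a sequence $\eta_N$ with
\begin{equation}\label{eq:eta}
\ln\eta_N=-\ell\,(\ln\ell-\ln\ln\ell)+O(\ell)
\end{equation}
such that the following holds in every stationary system with sufficiently large $N$. Let $H$ be a set of users with $\lambda_j>0$ and $p_j\ge\ell^{-3}$ for all $j\in H$. Let $y=\ell^5/N$, and let $\mathcal D$ be a down-closed family of subsets of $[N]$ with $\pr(X_{y\ind_H}\in\mathcal D)\le\e^{-\ell^2}$. Let $G$ be the event that
\begin{equation}\label{eq:G}
\sum_{t=-L}^{-1}q_j(T(t))\le\ell^5\lambda_jL\qquad\text{for all } j\in H \text{ and } L\ge1.
\end{equation}
Then $\pr(T(0)\in\mathcal D,\ G)\le\eta_N$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:flush}.\end{proof}

\begin{theorem}\label{th:upper}
There is a sequence $\epsilon_N\to0$ such that every monotone channel with $N\ge3$ users satisfies
\[
\Lstab\subseteq(1+\epsilon_N)\,\frac{N}{\ln N\,\ln\ln N}\;\Lsat .
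\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

\subsection{A Channel with Common Fading}
Consider $N-1$ strong users and one weak user. In each slot, the strong users share a fading state $\xi(t)\in\{0,1\}$, which equals $1$ with probability $(N-1)^{-2}$. All their transmitted packets are received if $\xi(t)=1$, and none is received otherwise. A packet of the weak user is received exactly when no strong user transmits. This channel is standard.

\begin{theorem}\label{th:lower}
The gap of the common fading channel is at least $(1-o(1))N/(\ln N\ln\ln N)$, even if only Bernoulli arrivals are allowed.
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

Theorems~\ref{th:upper} and~\ref{th:lower} together give our main result.

\begin{corollary}\label{cor:main}
The worst-case gap satisfies
\[
\kappa_N=(1+o(1))\,\frac{N}{\ln N\,\ln\ln N}.
\]
The same formula holds if the channels are required to be standard, the arrivals are required to be Bernoulli, or both.
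\end{corollary}

\begin{remark}
The iterated logarithm comes from a harmonic sum. Informally, consider $N$ queues with arrival and service rates of order one. For each $d\geq1$, some queue is likely to receive $d$ packets during the last $N^{-1/d}$ time units. For all queues to be empty, the $d$-th most recent service must therefore fall into a window of about this length. The relevant values of $d$ range up to about $\ln N$, and $\prod_{d\le\ln N}N^{-1/d}=\exp(-(1+o(1))\ln N\ln\ln N)$. Common fading achieves this probability, and Proposition~\ref{prop:flush} shows that no other dependence between the receptions improves the leading term of the exponent.
\end{remark}

\section{Pairwise Interference Channels}\label{s:pair}
The channel of Theorem~\ref{th:lower} synchronizes the queues through fading. We now show that interference alone also produces an unbounded gap, but only a logarithmic one.

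\subsection{Outer Bound on the Stability Region}
\begin{theorem}\label{th:pairupper}
Every pairwise interference channel with $N$ users satisfies $\Lstab\subseteq\e(\ln N+3)\,\Lsat$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:pairupper}.\end{proof}

\subsection{A Layered Interference Graph}
\begin{theorem}\label{th:pairlower}
For every sufficiently large $N$, there are a directed acyclic interference graph on $N$ users and a vector $\lambda\notin\frac16(\ln N)\Lsat$ such that the system with Bernoulli arrivals of rates $\lambda$ and with $p_1=\dots=p_N=1$ is stable.
\end{theorem}
\begin{proof}See Appendix~\ref{app:pairlower}.\end{proof}

\begin{corollary}
For all sufficiently large $N$, $\ \frac16\ln N\le\kappa_N^{\rm pair}\le\e(\ln N+3)$.
\end{corollary}

\section{Conclusion}\label{s:conc}
We determined how far the stability region of slotted ALOHA can extend beyond the saturated throughput region. The worst-case factor is asymptotic to $N/(\ln N\ln\ln N)$ on general MPR channels and is of order $\ln N$ under pairwise interference. In both extremal examples, many queues empty at the same time, which leaves far more silent slots than independent transmissions would. We have not determined the leading constant for pairwise interference, nor whether the gap stays bounded when the interference is symmetric, i.e., when $\phi_{ij}=\phi_{ji}$.

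\appendices
\section{Auxiliary Results}\label{app:aux}
We use two classical theorems.

\emph{Loynes' theorem} \cite{Lo62}. Let $(A(t),\xi(t))_{t\in\mathbb Z}$ be a stationary and ergodic sequence of pairs of nonnegative variables with $\E[A(0)]<\E[\xi(0)]<\infty$. Then the recursion $Q(t+1)=[Q(t)-\xi(t)]^++A(t)$ has a finite stationary solution, in which $Q(t)$ is a function of the inputs before slot $t$ and
\begin{equation}\label{eq:loynes}
[Q(0)-\xi(0)]^+=\sup_{L\ge0}\sum_{t=-L+1}^{0}\bigl(A(t-1)-\xi(t)\bigr).
\end{equation}
Almost surely, every solution with a finite initial value eventually coincides with this one.

\emph{Hopf's maximal ergodic theorem} (see \cite{Ga65}). If $(f(t))_{t\in\mathbb Z}$ is stationary and integrable, and $E$ is the event that $\sum_{t=-L+1}^0f(t)>0$ for some $L\ge1$, then $\E[f(0);E]\ge0$.

Applying the latter to $f-c$ and shifting time by one slot gives, for stationary integrable $f\ge0$ and $c>0$,
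\begin{equation}\label{eq:max1}
\pr\Bigl(\sum_{t=-L}^{-1}f(t)>cL\text{ for some }L\ge1\Bigr)\le\frac{\E[f(0)]}{c}.
\end{equation}
Applying it to $\theta-\xi$ gives, for stationary $\xi(t)\in\{0,1\}$ and $\theta>0$,
\begin{equation}\label{eq:max2}
\pr\Bigl(\xi(0)=1,\ \sum_{t=-L+1}^{0}\xi(t)<\theta L\text{ for some }L\ge1\Bigr)\le\theta .
\end{equation}

We also need two elementary martingale estimates.

\begin{lemma}\label{lem:hazard}
Let $t$ range over a finite interval of integers, and let $(\mathcal F_t)$ be a filtration. For $d=1,\dots,k$, let $E_d(t)\in\mathcal F_{t+1}$ be events with $\pr(E_d(t)\mid\mathcal F_t)\le h_d(t)$, where $h_d(t)$ is $\mathcal F_t$-measurable. Let $c_1,\dots,c_k>0$, and let $B$ be the event that $\sum_th_d(t)\le c_d$ for all $d$.
\begin{enumerate}
\item[(a)] The probability that $B$ occurs and that $E_1(t_1),\dots,E_k(t_k)$ occur for some distinct $t_1,\dots,t_k$ is at most $k!\prod_dc_d$.
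\item[(b)] For $b\ge c_1$, the probability that $B$ occurs and that $E_1(t)$ occurs for at least $b$ values of $t$ is at most $(\e c_1/b)^b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Intersect $E_d(t)$ with the $\mathcal F_t$-measurable event $\{\sum_{u\le t}h_d(u)\le c_d\}$, and multiply $h_d(t)$ by the indicator of this event. Nothing changes on $B$, and now $\sum_th_d(t)\le c_d$ holds surely.

For (a), given $\mathcal F_{t+1}$, the expected number of $u>t$ for which $E_d(u)$ occurs is at most $c_d$. Summing over $t_k,t_{k-1},\dots,t_1$ in turn, the expected number of tuples $t_1<\dots<t_k$ for which all $E_d(t_d)$ occur is at most $\prod_dc_d$. The same holds for each of the $k!$ orderings.

For (b), let $v=b/c_1\ge1$. By successive conditioning, $\prod_tv^{\ind_{E_1(t)}}\e^{-(v-1)h_1(t)}$ has mean at most one. Markov's inequality gives the bound $v^{-b}\e^{(v-1)c_1}\le(\e c_1/b)^b$.
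\end{proof}

\section{Proof of Proposition~\ref{prop:flush} (Probability of an Unusually Small Set of Transmitters)}\label{app:flush}
Let $z=\ell^8/N$ and $k=\lfloor\ell/\ln\ell\rfloor$, and define
\[
\eta_N=(6\ell^{14})^k\,z^{\ln k}+\e^{-\ell^2/3}.
\]
This sequence satisfies \eqref{eq:eta}. For large $N$, we have $z\le z^{1/d}\le1/2$ for $1\le d\le k$. Below, we use that $1-\e^{-2u}\ge u$ for $0\le u\le1/2$.

\subsection{Events That Force a Backlog}
For each $j\in H$ and each depth $d\in[k]$, we define an event $C_{j,d}$ that depends only on $(A_j(t))_{t<0}$ and has probability at least $z$. Let $\nu_j=\pr(A_j(0)\ge1)>0$. We distinguish three types of users.

\emph{Type I: $\nu_j\ge z$.} Let $C_{j,d}=\{A_j(-1)\ge1\}$. On this event, $Q_j(0)>0$.

\emph{Type II: $\nu_j<z$ and $\E[A_j(0);A_j(0)>\ell]\ge\lambda_j/2$.} Let $C_{j,d}$, which does not depend on $d$, be the event that some $u\ge1$ satisfies
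\begin{equation}\label{eq:batch}
A_j(-u)>\ell\qquad\text{and}\qquad\lambda_j(u-1)\le4zA_j(-u).
\end{equation}
The events \eqref{eq:batch} are independent over $u$, and their probabilities sum to
\[
\E\bigl[\lfloor4zA_j(0)/\lambda_j\rfloor+1;\ A_j(0)>\ell\bigr]\ge2z .
\]
Hence, $\pr(C_{j,d})\ge1-\e^{-2z}\ge z$.

\emph{Type III: all other users of $H$.} Here $\nu_j<z$, and $\lambda_j/2\le\E[A_j(0);A_j(0)\le\ell]\le\ell\nu_j$. Let the window $W_{j,d}$ consist of the $d$ consecutive blocks immediately before slot $0$, each of length
\[
\lceil2z^{1/d}/\nu_j\rceil\le3z^{1/d}/\nu_j .
\]
Let $C_{j,d}$ be the event that user $j$ has an arrival in each of these blocks. Then $\pr(C_{j,d})\ge(1-\e^{-2z^{1/d}})^d\ge z$. If $C_{j,d}$ occurs and $Q_j(0)=0$, then $j\in R(t)$ for at least $d$ slots $t\in W_{j,d}$. Furthermore, on $G$,
\begin{equation}\label{eq:window}
\sum_{t\in W_{j,d}}q_j(T(t))\le\ell^5\lambda_j\,\frac{3dz^{1/d}}{\nu_j}\le6\ell^7z^{1/d}.
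\end{equation}

\subsection{Sampling the Users}
For $j\in H$, the event $C_{j,d}\cap\{U_j(0)=1\}$ has probability at least $z\ell^{-3}=y$. Using additional independent coins, we thin it to an event of probability exactly $y$, and we let $Y_d$ be the set of $j\in H$ for which the thinned event occurs. For fixed $d$, these events are independent over $j$, so $Y_d$ has the law of $X_{y\ind_H}$. No independence over $d$ is needed. Since $\E|Y_d|\le\ell^5$, outside an event of probability at most $2k\e^{-\ell^2}$ we have
\begin{equation}\label{eq:sample}
Y_d\notin\mathcal D\quad\text{and}\quad|Y_d|\le\ell^6\qquad\text{for all }d\in[k].
\end{equation}
Suppose that \eqref{eq:sample} holds and $T(0)\in\mathcal D$. As $\mathcal D$ is down-closed, no $Y_d$ is a subset of $T(0)$. All members of $Y_d$ have $U_j(0)=1$. Consequently,
\begin{equation}\label{eq:cleared}
\text{for every } d\in[k],\text{ some } j\in Y_d\text{ has }Q_j(0)=0 .
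\end{equation}
Such a user cannot be of type I.

\subsection{Cost of Emptying the Sampled Queues}
Let $\mathcal G$ be generated by all arrivals, all variables $U_i(t)$, and the thinning coins. Let $\mathcal F_t$ be generated by $\mathcal G$, $(Q(u))_{u\le t}$, and $(V(u))_{u<t}$. Then $T(t)$ is $\mathcal F_t$-measurable, $R(t)$ is $\mathcal F_{t+1}$-measurable, and $V(t)$ is independent of $\mathcal F_t$, cf.\ Section~\ref{ss:stationary}. Therefore,
\[
\pr(j\in R(t)\mid\mathcal F_t)\le q_j(T(t)).
\]
We apply Lemma~\ref{lem:hazard} conditionally on $\mathcal G$, which fixes the sets $Y_d$ and all time intervals used below.

First, let $j$ be of type II, and suppose that $C_{j,1}$ occurs. Take the least $u$ satisfying \eqref{eq:batch}, and put $b=A_j(-u)>\ell$. If $Q_j(0)=0$, then $j\in R(t)$ for at least $b$ of the $u-1$ slots before slot $0$. On $G$, the sum of $q_j(T(t))$ over these slots is at most $4\ell^5zb$. By Lemma~\ref{lem:hazard}(b), the conditional probability of $G\cap\{Q_j(0)=0\}$ is at most $(4\e\ell^5z)^b\le\e^{-\ell^2/2}$. Thus, after discarding an event of probability at most $N\e^{-\ell^2/2}$, we may assume on $G$ that all users in \eqref{eq:cleared} are of type III.

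Now let $J_d(t)$ be the set of type III users $j\in Y_d$ with $t\in W_{j,d}$, and put
\[
E_d(t)=\{J_d(t)\cap R(t)\ne\emptyset\},\qquad h_d(t)=\sum_{j\in J_d(t)}q_j(T(t)).
\]
By \eqref{eq:window} and \eqref{eq:sample}, we have $\sum_th_d(t)\le6\ell^{13}z^{1/d}$ on $G$. By \eqref{eq:cleared}, $E_d(t)$ occurs for at least $d$ values of $t$. Choosing $t_1,t_2,\dots,t_k$ in this order, we obtain distinct slots for which all $E_d(t_d)$ occur. By Lemma~\ref{lem:hazard}(a), this has probability at most
\[
k!\prod_{d=1}^k6\ell^{13}z^{1/d}\le(6\ell^{14})^kz^{\ln k}.
\]
The discarded events have total probability at most $2k\e^{-\ell^2}+N\e^{-\ell^2/2}\le\e^{-\ell^2/3}$ for large $N$. This proves the proposition. \qed

\section{Proof of Theorem~\ref{th:upper} (Outer Bound for General Channels)}\label{app:upper}
By Remark~\ref{rem:trivial}, we may assume that $N$ is large. All thresholds on $N$ below are absolute. Fix a stationary system with rates $\lambda\ne0$, and put
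\[
\varepsilon=\frac1{\ln\ell},\qquad m=\ell\,(\ln\ell-2\ln\ln\ell),\qquad\delta=\frac mN .
\]
We will construct $x\in[0,1]^N$ such that
\begin{equation}\label{eq:goal}
x_j\,\bar q_j(x)\ge(1-\varepsilon)^3\delta\,\lambda_j\qquad\text{for all }j.
\end{equation}
This proves the theorem, since $(1-\varepsilon)^3m=(1-o(1))\ln N\ln\ln N$.

\subsection{Selecting the Heavily Loaded Users}
For $H\subseteq[N]$, write $q_i[H]=\bar q_i(\delta\ind_H)$. For $H\subseteq H'$, we have
\begin{equation}\label{eq:compare}
(1-\delta)^{|H'\setminus H|}\,q_i[H]\le q_i[H']\le q_i[H].
\end{equation}
The first inequality follows by restricting to the event that no user of $H'\setminus H$ is present, and the second by monotonicity. Define
\[
H_0=\emptyset,\qquad H_{r+1}=\{j:\ \lambda_j>q_j[H_r]/\ell^2\}.
\]
By \eqref{eq:compare} and induction, $H_r\subseteq H_{r+1}$. Let $r_*\ge1$ be the first index with $\delta|H_{r_*}\setminus H_{r_*-1}|\le\varepsilon$. Since $\delta N=m$, we have $r_*\le m/\varepsilon+1\le\ell^2$.

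\subsection{Comparison with the Saturated Success Probabilities}
Put $w_r=(1-\delta)^{-|H_r|}$ and
\[
F_r(S)=\max_{i:\,q_i(\emptyset)>0}\frac{q_i(S)}{q_i[H_r]},\qquad
\mathcal D_r=\{S:F_r(S)>1+\varepsilon\},\qquad
\Delta_r=\E\bigl[F_r(T(0));\,T(0)\in\mathcal D_r\bigr].
\]
The denominators are positive by \eqref{eq:compare}, and $\mathcal D_r$ is down-closed. By definition,
\begin{equation}\label{eq:s}
s_i\le(1+\varepsilon+\Delta_r)\,q_i[H_r]\qquad\text{for all }i.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Delta_r\le2r\,(1+2/\ell^2)^r\,\eta_N\,w_r\qquad\text{for }0\le r\le r_* .
\end{equation}
Since $r\le\ell^2$ and $w_r\le(1-\delta)^{-N}=\e^{m+o(1)}$, \eqref{eq:eta} shows that the right-hand side is at most $\exp(-\ell\ln\ln\ell+O(\ell))$. Hence, \eqref{eq:claim} implies $\Delta_r\le\varepsilon$.

We have $F_0\le1$, so $\Delta_0=0$. Assume \eqref{eq:claim} for some $r<r_*$. We verify the hypotheses of Proposition~\ref{prop:flush} for $H=H_{r+1}$ and $\mathcal D=\mathcal D_{r+1}$, and we bound the probability that $G$ fails.

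\emph{Transmission probabilities.} Let $j\in H_{r+1}$. Then $\lambda_j>0$. By \eqref{eq:flow} and \eqref{eq:s}, $\lambda_j\le2p_jq_j[H_r]\le2p_j\ell^2\lambda_j$. Thus, $p_j\ge\ell^{-3}$.

\emph{The family $\mathcal D_{r+1}$.} We use the familiar device of taking a union of independent samples, cf.\ \cite{BT87}. The set $X_{y\ind_H}$ can be coupled so that it contains $\lfloor y/\delta\rfloor\ge\ell^3$ independent copies of $X_{\delta\ind_H}$. If $q_i(X_{y\ind_H})>(1+\varepsilon)q_i[H]$, then, by monotonicity, each copy satisfies the same inequality. By Markov's inequality, a copy does so with probability at most $1/(1+\varepsilon)$. Therefore,
\[
\pr(X_{y\ind_H}\in\mathcal D_{r+1})\le N(1+\varepsilon)^{-\ell^3}\le\e^{-\ell^2}.
\]

\emph{The event $G$.} Let $f(t)=F_r(T(t))\ind_{T(t)\in\mathcal D_r}$, which has mean $\Delta_r$. For every $j\in H_{r+1}$,
\[
q_j(T(t))\le q_j[H_r]\,F_r(T(t))\le\ell^2\lambda_j\bigl(2+f(t)\bigr).
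\]
Since $\ell^2(2+\ell^2)\le\ell^5$, the event $G$ occurs whenever $\sum_{t=-L}^{-1}f(t)\le\ell^2L$ for all $L\ge1$. This single condition controls all users and all window lengths. By \eqref{eq:max1}, $G$ fails with probability at most $\Delta_r/\ell^2$.

Proposition~\ref{prop:flush} now gives
\[
\pr(T(0)\in\mathcal D_{r+1})\le\eta_N+\Delta_r/\ell^2 .
\]
By \eqref{eq:compare}, $F_{r+1}\le(w_{r+1}/w_r)F_r$. Also, $F_r\le2$ outside $\mathcal D_r$, and $w_r\ge1$. Hence,
\[
\frac{\Delta_{r+1}}{w_{r+1}}\le\frac{2\,\pr(T(0)\in\mathcal D_{r+1})+\Delta_r}{w_r}\le\Bigl(1+\frac2{\ell^2}\Bigr)\frac{\Delta_r}{w_r}+2\eta_N .
\]
This proves \eqref{eq:claim} for $r+1$.

\subsection{Choice of the Saturated Transmission Probabilities}
Let $H=H_{r_*}$. Set $x_j=\delta$ for $j\in H$ and $x_j=\varepsilon/N$ for $j\notin H$. With probability at least $1-\varepsilon$, the set $X_x$ contains no user outside $H$. Thus, $\bar q_j(x)\ge(1-\varepsilon)q_j[H]$ for all $j$.

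If $j\in H$, then \eqref{eq:flow} and \eqref{eq:s} give $\lambda_j\le(1+2\varepsilon)q_j[H]$. Since $(1+2\varepsilon)(1-\varepsilon)^2\le1$, \eqref{eq:goal} follows.

If $j\notin H$, then \eqref{eq:compare} and the definitions of $r_*$ and $H_{r_*}$ give
\[
q_j[H]\ge(1-\varepsilon)\,q_j[H_{r_*-1}]\ge(1-\varepsilon)\,\ell^2\lambda_j .
\]
Hence, $x_j\bar q_j(x)\ge(1-\varepsilon)^2\varepsilon\ell^2\lambda_j/N$, and \eqref{eq:goal} follows from $\varepsilon\ell^2\ge m$. \qed

\section{Proof of Theorem~\ref{th:lower} (Gap of the Common Fading Channel)}\label{app:lower}
Let $n=N-1$ and $g=n^{-2}$, and fix $\rho\in(1/2,1)$. All users have $p_i=1$, and each strong user has Bernoulli arrivals of rate $\rho g$. The queue of a strong user obeys
\[
Q_j(t+1)=[Q_j(t)-\xi(t)]^++A_j(t).
\]
We work with the stationary solutions given by Loynes' theorem. Each $Q_j$ is a birth--death chain with $\pr(Q_j\ge1)=\rho$. On the positive states, the ratio of its upward and downward transition probabilities is $\rho(1-g)/(1-\rho g)\le\rho$. Thus, $\pr(Q_j\ge b)\le\rho^b$ for all integers $b\ge0$. Let $\sigma$ be the stationary probability that all strong queues are empty.

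\subsection{Lower Bound on $\sigma$}
Let $k=2\lceil\ln(4n)/\ln(1/\rho)\rceil$, so that $\rho^{k/2}\le1/(4n)$. For $d\in[k]$, let $\theta_d=n^{-1/d}/(5\e)$. Going backwards from slot $-1$, take consecutive intervals $I_1,\dots,I_k$ with $|I_d|=\lfloor\theta_d/g\rfloor$, and let $L_d=|I_1|+\dots+|I_d|$. For large $n$, we have $g|I_d|\ge\theta_d/2$. Since $\theta_d$ increases with $d$, we also have $gL_d\le d\theta_d$.

Let $E$ be the event that each $I_d$ contains a slot with $\xi(t)=1$. Then
\[
\pr(E)\ge\prod_{d=1}^k\bigl(1-\e^{-\theta_d/2}\bigr)\ge\prod_{d=1}^k\frac{\theta_d}4 .
\]
Let $M_{j,d}$ be the number of arrivals of user $j$ in the $L_d$ slots before slot $0$. Iterating the queue recursion shows that $Q_j(0)$ is the maximum of
\[
Q_j(-L_k)+\sum_{t=-L_k}^{-1}\bigl(A_j(t)-\xi(t)\bigr)
\quad\text{and}\quad
A_j(-u)+\sum_{t=-u+1}^{-1}\bigl(A_j(t)-\xi(t)\bigr),\ \ 1\le u\le L_k .
\]
If $-u\in I_d$, the last sum covers $I_1,\dots,I_{d-1}$. Hence, on $E$,
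\[
Q_j(0)\le\max\Bigl\{Q_j(-L_k)+M_{j,k}-k,\ \max_{d\le k}\,(M_{j,d}-d+1)\Bigr\}.
\]
So $Q_j(0)=0$ on $E$ unless $M_{j,d}\ge d$ for some $d$, or $M_{j,k}\ge k/2$, or $Q_j(-L_k)\ge k/2$. These three exceptions have probabilities at most
\[
\sum_{d=1}^k(\e\theta_d)^d\le\frac1{4n},\qquad(2\e\theta_k)^{k/2}\le\rho^{k/2}\le\frac1{4n},\qquad\rho^{k/2}\le\frac1{4n},
\]
respectively. With probability at least $1/4$, no exception occurs for any strong user. This event is independent of the fading states in $I_1\cup\dots\cup I_k$, and hence of $E$. Therefore,
\begin{equation}\label{eq:sigma}
\sigma\ge\tfrac14\,(20\e)^{-k}\,n^{-\sum_{d\le k}1/d}=\exp\bigl(-\ln n\ln\ln n-O(\ln n)\bigr),
\end{equation}
where the implied constant depends only on $\rho$.

\subsection{Comparison with the Throughput Region}
Give the weak user Bernoulli arrivals of rate $\sigma/2$. Its service sequence is the indicator that all strong queues are empty. This sequence has mean $\sigma$, and it is a shift-invariant function of the independent inputs, so it is ergodic jointly with the arrivals. Applying Loynes' theorem first to the strong users and then to the weak user shows that the system is stable.

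Suppose that the rate vector lies in $\kappa\Lsat$ for some $1\le\kappa\le N$, with corresponding vector $x$. For a strong user, $\bar q_j(x)=g$, so $x_j\ge\rho/\kappa$. The constraint of the weak user then gives
\[
\frac{\sigma}{2\kappa}\le(1-\rho/\kappa)^n\le\e^{-\rho n/\kappa}.
\]
By \eqref{eq:sigma},
\[
\kappa\ge\frac{\rho n}{\ln(2N/\sigma)}\ge(\rho-o(1))\,\frac N{\ln N\,\ln\ln N}.
\]
The final bound is trivial for $\kappa>N$. Since $\rho<1$ was arbitrary, the theorem follows. \qed

\section{Proof of Theorem~\ref{th:pairupper} (Outer Bound for Pairwise Interference)}\label{app:pairupper}
Fix a stationary system. We compare it with interference-free queues, in the spirit of the dominance arguments of \cite{RE88}. Let
\[
\hat Q_j(0)=0,\qquad\hat Q_j(t+1)=[\hat Q_j(t)-U_j(t)]^++A_j(t).
\]
By induction, $\hat Q_j(t)\le Q_j(t)$. Hence, $\hat T(t)=\{j:\hat Q_j(t)>0,\ U_j(t)=1\}$ is a subset of $T(t)$. The events $\{j\in\hat T(t)\}$ are independent over $j$.

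The chain $\hat Q_j$ is monotone and starts from its least state, so $\pr(j\in\hat T(t))$ is nondecreasing in $t$. Since $\hat Q_j(t)/t\to0$ in probability, its limit is $\lambda_j$. By \eqref{eq:flow} and the monotonicity of the channel,
\begin{equation}\label{eq:outer}
\lambda_i\le s_i\le\lim_{t\to\infty}\E[q_i(\hat T(t))]=\prod_{j\ne i}(1-\phi_{ji}\lambda_j)\le\e^{-a_i},\qquad\text{where } a_i=\sum_{j\ne i}\phi_{ji}\lambda_j .
\end{equation}

Let $c=1/(1+\ln N)$, $v_j=c(\lambda_j+1/N)\le2c$, and $x_j=v_j/(1+v_j)$. For $\phi\in[0,1]$, we have $1-\phi x_j\ge1/(1+\phi v_j)\ge\e^{-\phi v_j}$. Therefore,
\[
x_i\,\bar q_i(x)\ge\frac c{1+2c}\Bigl(\lambda_i+\frac1N\Bigr)\e^{-c(a_i+1)}.
\]
If $a_i\le\ln N$, then $\e^{-c(a_i+1)}\ge1/\e$. If $a_i>\ln N$, then $c\le1$ and \eqref{eq:outer} give
\[
\frac1N\,\e^{-c(a_i+1)}=\frac1{\e N}\,\e^{-c(a_i-\ln N)}\ge\frac{\e^{-a_i}}\e\ge\frac{\lambda_i}\e .
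\]
As $c/(1+2c)=1/(\ln N+3)$, both cases yield $x_i\bar q_i(x)\ge\lambda_i/(\e(\ln N+3))$. \qed

\section{Proof of Theorem~\ref{th:pairlower} (Gap of the Layered Graph)}\label{app:pairlower}
Let $K=\lceil\log_2\log_2N\rceil+2$ and $n=\lfloor N/K\rfloor$. Form $K$ layers of $n$ users each. The remaining users are isolated and have no arrivals. Packets of layer $1$ are always received. For $k\ge2$, a packet of layer $k$ is received exactly when no user of layer $k-1$ transmits. Define
\[
c_0=0,\qquad c_k=2^{2^{k-1}},\qquad b_k=c_k\,\e^{-c_{k-1}}\qquad(k\ge1).
\]
Then $\sum_{k\ge1}b_k=2+4\e^{-2}+16\e^{-4}+256\e^{-16}+\dots<2.9$. Let $\kappa=\frac16\ln N$ and $\alpha_k=\kappa b_k$. Each user of layer $k$ has Bernoulli arrivals of rate $\alpha_k/n$.

\subsection{The Rates Lie Outside $\kappa\Lsat$}
Suppose that some $x$ achieves $\lambda/\kappa$ in the saturated system. Let $Z_k$ be the sum of $x_j$ over layer $k$, and let $Z_0=0$. Summing the constraints of layer $k$ gives $b_k\le Z_k\e^{-Z_{k-1}}$. By induction, $Z_k\ge c_k$. This is impossible, since $Z_K\le n$ and $c_K\ge N^2$.

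\subsection{Stability}
Let all $p_i=1$, and put $\sigma_0=1$. We show by induction on $k$ that Loynes' theorem applies to layer $k$, and that the stationary probability $\sigma_k$ that this layer is entirely empty satisfies
\begin{equation}\label{eq:layer}
\sigma_k\ge\tfrac12\,\e^{-\alpha_k}\,\sigma_{k-1}.
\end{equation}
Stability then follows by applying the last assertion of Loynes' theorem layer by layer.

Assume \eqref{eq:layer} for all layers below $k$. For large $N$,
\[
\sigma_{k-1}\ge2^{-K}\e^{-2.9\kappa}\ge N^{-0.49}.
\]
Let $\xi(t)$ be the indicator that layer $k-1$ is empty at time $t$, with $\xi\equiv1$ if $k=1$. This is the service sequence of every user of layer $k$. It is a shift-invariant function of the arrivals to the lower layers. It is thus independent of the arrivals to layer $k$, and jointly ergodic with them. Its mean is $\sigma_{k-1}>\alpha_k/n$, so Loynes' theorem applies.

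Put $\theta=\sigma_{k-1}/4$ and $u=\e\alpha_k/(n\theta)$. Then $u\le N^{-0.51+o(1)}$ uniformly in $k$, so $u\le1/2$ and $2nu^2\le1/4$ for large $N$. Let $\Gamma$ be the event that
\[
\xi(0)=1\qquad\text{and}\qquad\sum_{t=-L+1}^0\xi(t)\ge\theta L\quad\text{for all }L\ge1.
\]
By \eqref{eq:max2}, $\pr(\Gamma)\ge\frac34\sigma_{k-1}$.

Suppose that $\Gamma$ occurs and that $[Q_j(0)-\xi(0)]^+>0$ for a user $j$ of layer $k$. By \eqref{eq:loynes}, there is $L\ge1$ such that, with $h=\sum_{t=-L+1}^0\xi(t)\ge1$, user $j$ has at least $h+1$ arrivals in the $L$ slots before slot $0$. Moreover, $L\le h/\theta$. Hence, the following event $B_j$ occurs: for some integer $h\ge1$, user $j$ has at least $h+1$ arrivals in the $\lfloor h/\theta\rfloor$ slots before slot $0$. We have
\[
\pr(B_j)\le\sum_{h\ge1}u^{h+1}\le2u^2 .
\]

Consider the three events that $\Gamma$ occurs, that no $B_j$ occurs in layer $k$, and that layer $k$ has no arrival in slot $0$. They are independent, and together they imply that layer $k$ is empty at time $1$. Therefore,
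\[
\sigma_k\ge\tfrac34\,\sigma_{k-1}\cdot\tfrac34\cdot(1-\alpha_k/n)^n\ge\tfrac12\,\e^{-\alpha_k}\sigma_{k-1}
\]
for large $N$, because $\alpha_k^2/n\to0$ uniformly in $k$. This proves \eqref{eq:layer} and the theorem. \qed

\end{document}
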